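# Counting Non-Crossing Matchings of Planar Point Sets is #P-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

A non-crossing matching of a planar point set is a set of pairwise disjoint segments with endpoints in the set. A perfect one is easy to find whenever the number of points is even. The best known algorithm for counting them takes time $n^{O(\sqrt n)}$, and it has been open whether the counting problem is hard. We settle this question.

**Results.** For point sets with no three points on a line, it is #P-complete to count *(i)* the non-crossing perfect matchings, and *(ii)* all non-crossing matchings.

**Technique.** We adapt an idea from the kernelization of counting problems: add groups of twins to give weights to classes of solutions. Our twins are clusters of points on a flat parabola, and their sizes occupy separate digit positions in base $p$. Modulo the prime $p$, the clusters give adjustable weights to segments of our choice.

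## 1 Introduction

Let $P$ be a set of $n$ points in the plane, no three of them collinear. If $n$ is even, then sorting the points and pairing consecutive ones gives a perfect matching without crossings. The *number* of such matchings is much less understood. It is minimized by points in convex position, where it is a Catalan number [11]. Its maximum lies between $\Omega(3.09^n)$ [3] and $O(10.05^n)$ [17]. Wettstein [19] showed how to compute it in time $2^n n^{O(1)}$, and Marx and Miltzow [14] improved this to $n^{O(\sqrt n)}$.

Marx and Miltzow pointed out that no lower bound was known for counting problems of this kind. Eppstein [10] later listed matchings among the non-crossing structures whose counting complexity was undetermined. The difficulty is that the input is only a set of points. Every pair may be matched, so a reduction has no direct way to forbid an edge or to keep two gadgets apart.

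Our use of twins follows the work of Lokshtanov, Misra, Saurabh and Zehavi [13] on kernelization of counting problems. In their kernel for #Vertex Cover, a procedure $\mathsf{reduce}$ adds many twins, which gives each class of solutions a computable weight. The weights lie on separate scales, so a procedure $\mathsf{lift}$ can recover the size of each class from the total. Their EXACT-cross-composition similarly places gadgets in series and reserves a range of digits for each one.

We also place groups of twins in series and assign digit positions to them. In the plane, however, two groups of twins can be matched to each other in exponentially many ways. We therefore work modulo a prime and recover the count by interpolation.

### 1.1 Related Results

Earlier hardness results for non-crossing structures put constraints into the input. One can prescribe which edges are allowed, in which case even existence problems become NP-hard [1, 12]. One can prescribe degrees: Chambers et al. [6] proved that counting triangulations with given degrees in the four cardinal directions is #P-hard. One can also supply obstacles. The closest work to ours is of this last kind: Eppstein [10] proved that counting the triangulations of a polygon with holes is #P-complete. He amplifies selected segments with chains of points, and uses the boundary of the polygon to isolate the chains. Our inputs have no such boundary.

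For bare point sets, Arenas, Schild and Subercaseaux [2] recently proved #P-completeness of a different counting problem, that of peeling sequences.

**Remark.** Several of our tools are borrowed. Chinese remaindering in #P-hardness proofs goes back to Valiant [18]. Gadgets whose unwanted configurations vanish modulo a prime were used by Brightwell and Winkler [5], and later by Dittmer and Pak [8]. Flat chains, and lattice-path encodings of matchings on them, appear in extremal constructions [3, 11, 16]. The drawing in Section 4 is related to the two-half-plane drawings of Biedl et al. [4], and its encoding of vertices by alternating cycles follows [10].

### 1.2 Our Contribution

We prove the following two theorems. The points have integer coordinates, written in binary. As in [10], completeness is with respect to polynomial-time Turing reductions.

**Theorem 1.** *Counting the non-crossing perfect matchings of a planar point set in general position is #P-complete.*

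**Theorem 2.** *Counting all non-crossing matchings of a planar point set in general position is #P-complete.*

Both proofs pass through a problem that we call #Stabbed Matching. Its input includes a list of allowed segments, all of which meet one line. In Section 4 we prove that this problem is hard. In Section 5, the main part of the paper, we show how to dispose of the list.

## 2 Overview of Our Proofs

**Hardness with a List.** We reduce from counting independent sets in planar bipartite graphs. Each vertex becomes an even cycle of segments that all meet the $x$-axis. The cycle has two perfect matchings, which represent taking the vertex or not. The cycles of adjacent vertices cross in a way that forbids taking both.

**Disposing of the List.** We put a tiny cluster of points where each allowed segment meets the axis. The segment, if used, splits its cluster into two halves. Suppose that the clusters could not interact, and that all halves had sizes divisible by a large prime $p$. Then, modulo $p$, each used allowed segment would receive a weight determined by these sizes. By interpolation we could count the matchings with the largest possible number of allowed segments.

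To stop the interaction, we add short segments, called walls, between consecutive clusters. The walls must themselves be forced into the matching, so they too receive clusters, and these do interact. The central step, Lemma 5.8, controls this interaction. The halves of a wall cluster have sizes divisible by $p^3$ or by $p^5$, and the whole cluster has size $p^4$ or $p^6$, respectively. We vary the place where the walls split their clusters. Modulo $p$, the total count is then a low-degree polynomial in a single quantity $\tau$, and only matchings that contain every wall contribute to its leading coefficient.

Accordingly, $\mathsf{lift}$ extracts two leading coefficients, first for the walls and then for the allowed segments. It finishes by Chinese remaindering.

## 3 Preliminaries

**Geometric Notation.** A point set is in *general position* if no three of its points are collinear. Two segments *cross* if they meet in exactly one point, which is interior to both. The *axis* is the $x$-axis. For $P$ in general position and $\lambda\in\{0,1\}$, let
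$$Z_\lambda(P)=\sum_M \lambda^{|P|-2|M|},$$
where $M$ ranges over the non-crossing matchings of $P$, and $0^0=1$. Thus $Z_0$ and $Z_1$ are the functions in Theorems 1 and 2. Rational coordinates suffice, since we can clear denominators.

**Small Parameters.** We construct points whose coordinates are polynomials of bounded degree in a parameter $\varepsilon>0$, with rational coefficients of polynomial bit size. Every condition we need is determined by the signs of polynomially many such polynomials. By Cauchy's root bound, we can compute in polynomial time a rational $\varepsilon$ smaller than all positive roots of the nonzero ones. This is what we mean by "sufficiently small".

For example, moving the $i$-th point of a set by $\varepsilon(i,i^2)$ puts the set in general position [9]. It keeps crossing segments crossing and disjoint segments disjoint.

**Problem Definitions.** Our source of hardness is the following result. It is stated in [20] for vertex covers, which are the complements of independent sets.

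**Proposition 3.1 ([20]).** *Counting the independent sets of a 3-regular planar bipartite graph is #P-complete.*

The count is multiplicative over components, so we may assume that the graph is connected.

An instance of **#Stabbed Matching** is a finite set $E$ of segments with rational endpoints such that:

- each segment has one endpoint strictly above the axis and one strictly below it;
- the segments meet the axis in distinct points;
- two segments without a common endpoint either cross or are disjoint.

Let $S$ be the set of endpoints. A *solution* is a set of pairwise disjoint segments of $E$ whose endpoints are all of $S$. The task is to count the solutions.

**Trinomial Coefficients.** Fix $\lambda\in\{0,1\}$, and define
$$t(z)=z+\lambda+z^{-1},\qquad T(m,j)=[z^j]\,t(z)^m,\qquad w(m)=T(m,0),\qquad D=\lambda^2-4.$$
We have $T(m,j)=T(m,-j)$, and $T(m,j)=0$ for $|j|>m$. If $\lambda=0$, then $w(m)=0$ for odd $m$. The next two lemmas are known (see, e.g., [7, 15]), and we include their short proofs. Throughout, congruences are modulo a prime $p>3$.

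**Lemma 3.2.** *(i) If $q$ is a power of $p$, then $T(uq,j)\equiv T(u,j/q)$ when $q\mid j$, and $T(uq,j)\equiv0$ otherwise. (ii) If $0\le r<p$, then $T(p+r,0)\equiv\lambda w(r)$ and $T(p+r,p)\equiv w(r)$.*

*Proof.* Both parts follow from $t(z)^p\equiv t(z^p)$. For (ii), write $t^{p+r}\equiv(z^p+\lambda+z^{-p})\,t^r$, and note that all exponents in $t^r$ have absolute value less than $p$. ∎

**Lemma 3.3.** *We have $w(p-1)\equiv\pm1$, and $w(p-1-k)\equiv w(p-1)\,w(k)\,D^{-k}$ for $0\le k\le p-1$.*

*Proof.* The generating function $\sum_m w(m)s^m=(1-2\lambda s+Ds^2)^{-1/2}$ gives
$$(m+1)w(m+1)=(2m+1)\lambda w(m)-mD\,w(m-1).$$
Let $v(k)=D^kw(p-1-k)$. Substituting $m=p-1-k$ shows that
$$(k+1)v(k+1)\equiv(2k+1)\lambda v(k)-kD\,v(k-1)\qquad(0\le k\le p-2),$$
where the last term is absent for $k=0$. By induction, $v(k)\equiv v(0)w(k)$. The case $k=p-1$ reads $1\equiv w(p-1)^2$. ∎

## 4 Hardness of #Stabbed Matching

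Let $G$ be a connected planar bipartite graph with $m\ge1$ edges. Call its two vertex classes black and white. We first order the edges.

**Lemma 4.1.** *In polynomial time, the edges of $G$ can be numbered $1,\dots,m$ so that the following holds. There are no distinct vertices $u,u'$ of the same color and edges $i<i'<j<j'$ with $i,j$ incident to $u$ and $i',j'$ incident to $u'$.*

*Proof.* Embed $G$ in the sphere. For every white vertex $v$ and every two consecutive edges $vu,vu'$ around it, draw a curve from $u$ to $u'$ alongside these edges. The curves cross neither each other nor $G$. They connect all black vertices, because $G$ is connected. Choose a spanning tree of these curves.

A thin neighborhood of the tree is a disk that contains all black vertices and no white vertex, and whose boundary meets each edge once. Number the edges along this boundary. The stars of the black vertices are pairwise disjoint inside the disk, and those of the white vertices are pairwise disjoint in the complementary disk. Hence no two stars of one color interleave. ∎

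**Definition 4.2 (Feet and Tents).** For edge $j$, define four points on the axis, called *feet*, with abscissae
$$b_j^-=20j,\qquad c_j^-=20j+6,\qquad b_j^+=20j+8,\qquad c_j^+=20j+14.$$
A *tent* on two feet consists of an *apex*, vertically above or below their midpoint, and two *legs* joining the apex to the feet. The apex of a *flat* tent is at distance 1 from the axis. The legs of a *steep* tent have slopes $\pm2$.

For a black vertex with edges $j_1<\dots<j_d$, draw:

- flat lower tents on $(b_{j_i}^-,b_{j_i}^+)$ for $1\le i\le d$;
- steep upper tents on $(b_{j_i}^+,b_{j_{i+1}}^-)$ for $1\le i<d$, and on $(b_{j_1}^-,b_{j_d}^+)$.

For a white vertex, do the same with $c$ in place of $b$, and with "upper" and "lower" exchanged.

Every foot lies on one upper and one lower tent. The tents of a vertex form a closed curve on which plus feet and minus feet alternate.

**Lemma 4.3.** *Apart from common feet, distinct tents meet only as follows. For each edge $j$, the upper legs at $b_j^+$ and $c_j^-$ cross, and so do the lower legs at these two feet.*

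*Proof.* Consider the upper half-plane. By Lemma 4.1, the bases of the steep tents are nested or disjoint. These tents have equal slopes, so they are pairwise disjoint. The flat tents have disjoint bases.

Up to height 1, a steep leg stays within horizontal distance $1/2$ of its foot, which is at some $20j$ or $20j+8$. The flat tent of edge $j$ spans $[20j+6,20j+14]$ and has its apex over $20j+10$. So it meets only the steep leg at $b_j^+$, which crosses its left leg. The lower half-plane is symmetric. ∎

**Lemma 4.4.** *#Stabbed Matching is #P-hard.*

*Proof.* Replace each foot $x$ by the points $x^\downarrow=(x-\varepsilon,-\varepsilon^2)$ and $x^\uparrow=(x+\varepsilon,\varepsilon^2)$, for sufficiently small $\varepsilon$. For each foot, put three segments into $E$:

- its upper leg, rerouted to end at $x^\downarrow$;
- its lower leg, rerouted to end at $x^\uparrow$;
- the segment $x^\downarrow x^\uparrow$.

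These meet the axis at $x-\varepsilon+O(\varepsilon^2)$, $x+\varepsilon+O(\varepsilon^2)$ and $x$. The two legs are disjoint: they could meet only in the strip $|y|\le\varepsilon^2$, where they are about $2\varepsilon$ apart. Thus $E$ is a valid instance, and its crossings are those of Lemma 4.3.

Consider a perfect matching of the graph $(S,E)$, ignoring crossings. At each foot it uses either $x^\downarrow x^\uparrow$ or both legs. In the latter case, call the foot *active*. The only remaining condition is that each tent has exactly one active foot. So each vertex of $G$ has two states: exactly its plus feet are active, or exactly its minus feet are.

Call a black vertex *chosen* if its plus feet are active, and a white vertex *chosen* if its minus feet are active. By Lemma 4.3, the matching has no crossing if and only if no edge of $G$ has two chosen endpoints. Hence the solutions correspond bijectively to the independent sets of $G$, and Proposition 3.1 applies. ∎

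## 5 From #Stabbed Matching to Point Sets

Fix $\lambda\in\{0,1\}$ and an instance $E$ of #Stabbed Matching with endpoint set $S$. We assume that $|S|$ is even, since otherwise there is no solution. We describe the point sets on which $Z_\lambda$ is evaluated, analyze their matchings, and then recover the number of solutions.

### 5.1 The Reduction Procedure

**Definition 5.1 (Walls, Gates and Sites).** The segments of $E$ divide the axis into $f=|E|+1$ open intervals. In each interval we place a *gate*, made of short vertical segments called *walls*. Walls are centered on the axis and are disjoint from all segments of $E$.

- If $\lambda=1$, a gate is a single *opening wall*.
- If $\lambda=0$, a gate is an *opening wall* followed, on its right, by a *closing wall*.

From left to right, the gates are alternately assigned the *units* $p^3$ and $p^5$, where $p$ is a prime to be chosen. A wall has the unit of its gate.

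The walls and the segments of $E$ are *marked*. Let $R$ be the set of their endpoints. Perturb $R$ into general position. Then translate it slightly in the vertical direction, so that no two distinct lines spanned by $R$ meet on the axis. These moves preserve the solutions, the disjointness of the walls from all other marked segments, and the order in which the marked segments meet the axis.

The *site* of a marked segment is the point where it meets the axis. A site lies on no other line spanned by $R$.

Let $N$ be $|R|$ plus the number of marked segments, and let $K=\{2,4,\dots,2N+2\}$.

**Definition 5.2 (Procedure $\mathsf{reduce}$).** Given a prime $p>10N$ and $k,\ell\in K$, assign sizes to the marked segments as follows.

| Marked segment | Left size | Right size |
|---|---|---|
| Segment of $E$ | $\ell p$ | $(p-1-\ell)p$ |
| Opening wall of unit $q$ | $kq$ | $(p-k)q$ |
| Closing wall of unit $q$ | $q$ | $(p-1)q$ |

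Consider a marked segment with site $(o,0)$, left size $m$ and right size $m'$. Its *cluster* consists of the points on the parabola $y=\varepsilon^2x^2$ with abscissae
$$o-m\varepsilon,\dots,o-\varepsilon\quad\text{(the left half)},\qquad o+\varepsilon,\dots,o+m'\varepsilon\quad\text{(the right half)}.$$
The output $P=P(p,k,\ell)$ is the union of $R$ and all clusters, for sufficiently small $\varepsilon$.

The procedure takes time polynomial in the input size and $p$. Note that the total size of a cluster depends on neither $k$ nor $\ell$.

### 5.2 Properties of the Reduced Instance

A segment spanned by $P$ is a *base edge* if both of its endpoints are in $R$, a *chord* if neither is, and a *stem* otherwise. A stem is *upper* or *lower* according to the side of the axis that contains its endpoint $v\in R$. Its *limit* is the segment from $v$ to the site of its cluster.

**Lemma 5.3.** *The set $P$ is in general position. For segments without a common endpoint, the following hold.*

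1. *Two chords cross if and only if their endpoints interleave from left to right.*
2. *A base edge crosses a chord if and only if it meets the axis between the abscissae of the endpoints of the chord.*
3. *An upper stem crosses a chord if and only if it ends between the endpoints of the chord. A lower stem crosses no chord.*
4. *Two stems into one cluster cross if and only if they come from the same side of the axis, and the left-to-right order of their cluster points is opposite to that of their limits around the site.*
5. *A stem into the cluster of a marked segment $e$ crosses $e$ if and only if its endpoints lie on opposite sides of the line through $e$.*
6. *In all other cases, a stem crosses a base edge or another stem if and only if the crossing occurs when the stems are replaced by their limits.*

*Proof.* All chords have slope $O(\varepsilon^2)$ and lie in a strip of height $O(\varepsilon^2)$ around the axis. Inside this strip, a stem or base edge moves horizontally by only $O(\varepsilon^2)$. On the other hand, cluster points are at horizontal distance at least $\varepsilon$ from each other and from the sites. In particular, each marked segment separates the halves of its cluster.

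No line spanned by $R$ contains a cluster point, no line through two cluster points contains a point of $R$, and no three points of a parabola are collinear. This proves general position.

Item 1 holds for any points in convex position. Items 2 and 3 follow from the estimates above, since a chord passes above the cluster points between its endpoints.

For item 4, stems from opposite sides could meet only within the strip, where they stay near their distinct cluster points. Stems from the same side have limits with distinct directions, by the choice of the axis. They cross near the site if they converge, and are disjoint if they diverge. Item 5 holds because the site is interior to $e$.

In item 6, no endpoint of either limiting segment lies on the other, by general position and the choice of the axis. So the two segments cross or are disjoint, and both conditions survive a small perturbation. ∎

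**Definition 5.4 (Skeletons, Groups and Pieces).** A *skeleton* $\sigma$ consists of a non-crossing matching $B$ of $R$ and an assignment of some points not covered by $B$ to sites. We require that the segments from these points to their sites cross neither each other nor $B$. Let $\mathsf{free}(\sigma)$ be the number of points of $R$ that are neither covered nor assigned.

A cluster whose marked segment belongs to $B$ forms two *groups*, namely its halves. Every other cluster is one group. A point assigned to a site is thereby assigned to a group: if the cluster is split, we take the half on the same side of the marked segment as the point.

The edges of $B$ that meet the axis divide the left-to-right sequence of groups into intervals. The nonempty intervals are the *pieces* of $\sigma$.

Every non-crossing matching of $P$ has a skeleton, given by its base edges and the limits of its stems. The set of skeletons and their division into groups and pieces do not depend on $p,k,\ell$. Only the sizes of the groups do.

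For integers $m,x,h,h'\ge0$, define
$$A_{m,x}(h,h')=\begin{cases}T(m,h'-h)-T(m,h+h'+2)&\text{if }x=0,\\ T(m,h+h'+x)-T(m,h+h'+x+2)&\text{if }x\ge1.\end{cases}$$
Consider a piece with groups of sizes $m_1,\dots,m_s$. Suppose that $x_i$ points above the axis and $y_i$ points below it are assigned to group $i$. The *weight* of the piece is
$$W=\prod_{i=1}^s\binom{m_i}{y_i}\sum_{\substack{h_1,\dots,h_{s-1}\ge0\\ h_0=h_s=0}}\ \prod_{i=1}^sA_{m_i-y_i,\,x_i}(h_{i-1},h_i).\tag{1}$$
Let $\mathsf{count}(\sigma)$ be $\lambda^{\mathsf{free}(\sigma)}$ times the product of the weights of the pieces of $\sigma$.

**Lemma 5.5.** $Z_\lambda(P)=\sum_\sigma\mathsf{count}(\sigma)$.

*Proof.* Fix $\sigma$. By Lemma 5.3, a matching with skeleton $\sigma$ is obtained by choosing chords and endpoints of stems independently in each piece. Once the sets of endpoints of the upper and lower stems in a group are chosen, there is exactly one way to attach the stems without crossings. Lower stems do not constrain chords. So we choose their endpoints in $\binom{m_i}{y_i}$ ways and delete these points.

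Scan the remaining points of the piece from left to right. Write $+1$ at the left endpoint of a chord, $0$ at an unmatched point, and $-1$ at the right endpoint of a chord or at the endpoint of an upper stem. Give each $0$ the weight $\lambda$. By items 1 and 3 of Lemma 5.3, every word has a unique interpretation: a $-1$ closes the most recently opened chord if some chord is open, and is a stem otherwise.

Suppose that a group of $m$ remaining points is entered with $h$ open chords, is left with $h'$ open chords, and receives $x$ upper stems. Read its word as a walk starting at $h$. The walk ends at $h'-x$, and the stems are exactly the steps that reach a new negative minimum.

If $x=0$, we therefore count walks from $h$ to $h'$ that avoid $-1$. If $x\ge1$, we count walks from $h$ to $h'-x$ that reach $-x$ but not $-x-1$. In both cases the reflection principle gives total weight $A_{m,x}(h,h')$. No chord is open at either end of the piece, so we obtain (1). ∎

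### 5.3 The Weights Modulo $p$

Every $m_i$ is divisible by $p$, and $y_i\le N<p$. Hence $W\equiv0$ if the piece has a lower stem. For the other pieces, we expand each factor $A$ in (1) into its two terms, and use the second arguments of $T$ as summation variables. This gives the following.

**Observation 5.6.** *The weight of a piece without lower stems is a signed sum of $2^s$ expressions of the form*
$$\sum_{j_1,\dots,j_s\in\mathbb Z}\big[\,h_1,\dots,h_{s-1}\ge0\text{ and }h_s=0\,\big]\ \prod_{i=1}^sT(m_i,j_i).\tag{2}$$
*Here the bracket is an indicator, $h_0=0$, and each $h_i$ is defined by one of the rules*

- *(a) $j_i=h_i-h_{i-1}$, which occurs only if $x_i=0$;*
- *(b) $j_i=h_i+h_{i-1}+d_i$, where $1\le d_i\le x_i+2$.*

*The signs, rules and numbers $d_i$ do not depend on the group sizes.*

There are at most $2N$ groups and at most $N$ stems. So each $h_i$ equals $\pm j_1\pm\dots\pm j_i$ plus a fixed integer of absolute value at most $5N$.

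We first show that groups on different scales do not interact.

**Lemma 5.7.** *Suppose that the groups of a piece have sizes $u_iq_i$, where $u_i<p$ and the $q_i$ are distinct members of $\{p,p^3,p^5\}$. Then $W\equiv\prod_iw(u_i)$ if the piece has no stems, and $W\equiv0$ otherwise.*

*Proof.* We may assume that there are no lower stems. By Lemma 3.2, a term of (2) that is nonzero modulo $p$ has $j_i=J_iq_i$ with $|J_i|<p$. The equation $h_s=0$ reads $d+\sum_i\pm J_iq_i=0$, where $|d|\le5N<p$. Reducing it modulo successive powers of $p$ gives $d=0$ and $J_i=0$ for all $i$.

Rule (b) cannot produce $j_i=0$ from nonnegative $h_{i-1},h_i$. So all rules are of type (a) and all $x_i$ are zero. The one surviving term is $\prod_iw(u_i)$, with positive sign. ∎

Now consider an arbitrary piece. We say that it *begins at a wall* if its first group is the right half of a wall cluster. In that case we write the size of this group as $aq$, where $q$ is the unit of the wall. Otherwise we put $a=0$. Likewise, the piece *ends at a wall* if its last group is the left half of a wall cluster. We then write its size as $bq'$, where $q'$ is the unit of that wall, and otherwise put $b=0$.

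In all cases $a,b<p$. All other groups of the piece have sizes independent of $k$, and we call them *fixed*.

**Lemma 5.8.** *Fix $p$, $\ell$, a skeleton and one of its pieces. There are $c_0,c_1,c_2\in\mathbb F_p$, independent of $k$, such that*
$$W\equiv c_0\,w(a)w(b)+c_1\,T(a+b,0)+c_2\,T(a+b,p).$$
*Moreover, $c_1=c_2=0$ unless the piece begins and ends at walls of the same unit.*

*Proof.* We may assume that there are no lower stems. It suffices to treat one expression (2), and within it one choice of the $j_i$ for all fixed groups such that $T(m_i,j_i)\not\equiv0$. These choices and their factors do not depend on $k$.

The clusters of $E$ have fewer than $Np^2$ points in total. An unsplit wall cluster has size $p^4$ or $p^6$, so by Lemma 3.2 its $j_i$ is zero or plus or minus that size. Thus the constant and the fixed groups together contribute to each $h_i$ a number of the form
$$v=e+e'p^4+e''p^6,\qquad |e|\le Np^2+5N<p^3,\qquad |e'|,|e''|\le N.\tag{3}$$

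If the piece begins at a wall, Lemma 3.2 lets us put $j_1=Hq$ with $|H|<p$, and the corresponding factor is $T(a,H)$. If it ends at a wall, we similarly put $j_s=H'q'$ with $|H'|<p$, and the factor is $T(b,H')$.

*Case 1: the piece does not begin and end at walls of the same unit.* The equation $h_s=0$ has the form
$$e+H_3p^3+e'p^4+H_5p^5+e''p^6=0,$$
where each of $H,H'$ that is defined appears, up to sign, as its own one of $H_3,H_5$. Reducing modulo $p^3,p^4,p^5,p^6$ in turn gives $e=H_3=e'=H_5=0$. So the wall halves contribute $w(a)w(b)$, and the remaining conditions do not involve $k$.

*Case 2: the piece begins and ends at walls of the same unit $q$.* For either value of $q$, every number (3) can be written as $v_0+gpq$ with $|v_0|<q$ and $g\in\mathbb Z$. For $1\le i<s$, the condition $h_i\ge0$ therefore has the form
$$\pm Hq+v_0+gpq\ge0.$$
For $1\le H\le p-1$, the number $\pm Hq+v_0$ has the displayed sign, and its absolute value lies strictly between $0$ and $pq$. Hence the condition has the same truth value for all $H\in\{1,\dots,p-1\}$. Negative values of $H$ are excluded by $h_1\ge0$.

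The equation $h_s=0$ either has no solution, or determines $H'$ from $H$, with $|H'|=|H-gp|$ for a fixed integer $g$. The term $H=0$ thus contributes a constant multiple of $w(a)w(b)$. The terms $H\ge1$ contribute a constant multiple of
$$\sum_{H=1}^{p-1}T(a,H)\,T(b,H-gp).$$
Since $a,b<p$, this sum equals $\tfrac12\big(T(a+b,0)-w(a)w(b)\big)$ if $g=0$. It equals $T(a+b,p)$ if $g=1$, and it is zero otherwise. ∎

We now define the two quantities in which we interpolate:
$$\tau(k)=\begin{cases}w(k)\,w(p-k)&\text{if }\lambda=1,\\ w(k)\,w(p+1-k)\,w(p-1)&\text{if }\lambda=0,\end{cases}\qquad\quad\rho(\ell)=w(\ell)\,w(p-1-\ell)\,w(p-1).$$

**Lemma 5.9.** *Fix $p$, $\ell$ and a skeleton $\sigma$. There is a polynomial $F_\sigma$ over $\mathbb F_p$, of degree at most $f$, such that $\mathsf{count}(\sigma)\equiv F_\sigma(\tau(k))$ for all $k\in K$. If $\sigma$ omits a wall, then $F_\sigma$ has degree less than $f$.*

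*Proof.* In this proof, "constant" means independent of $k$.

*Suppose that $\lambda=1$.* A piece between two walls of the same unit has $a+b=p$. By Lemma 5.8, its weight is $c\,w(p-k)w(k)+c'$ for constants $c,c'$. Every other piece has weight $c\,w(a)w(b)$.

Each wall in $\sigma$ ends one piece, with $b=k$, and begins one piece, with $a=p-k$. Expand the product of the weights. Each choice of a summand $c'$ removes one factor $w(k)$ and one factor $w(p-k)$. So the product is a polynomial in $\tau(k)$ whose degree is at most the number of walls in $\sigma$.

*Suppose that $\lambda=0$.* As $k$ is even, $w(1)=w(k-1)=w(p-k)=0$. For a piece between walls of the same unit, Lemmas 3.2 and 5.8 give the following weights.

| Begins at | Ends at | $(a,b)$ | Weight, up to a constant factor |
|---|---|---|---|
| opening | opening | $(p-k,\ k)$ | $1$ |
| opening | closing | $(p-k,\ 1)$ | $w(p+1-k)$ |
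| closing | opening | $(p-1,\ k)$ | $w(k)$ |
| closing | closing | $(p-1,\ 1)$ | $1$ |

Every other piece has weight $c\,w(a)w(b)$. This is zero if the piece begins at an opening wall or ends at a closing wall. Otherwise, it is a constant multiple of $w(k)$ if the piece ends at an opening wall, and a constant if it does not.

We may therefore assume that every piece that begins at an opening wall ends at a wall of the same unit, since otherwise we can take $F_\sigma=0$. List the walls of $\sigma$ from left to right, and let $r$ be the number of maximal runs of opening walls in this list. Each run is followed by a closing wall.

The piece that ends at the first wall of a run contributes $w(k)$. The piece that begins at the last wall of the run contributes $w(p+1-k)$. All other factors are constant. As $w(p-1)\equiv\pm1$, we get $\mathsf{count}(\sigma)\equiv c\,\tau(k)^r$ for a constant $c$.

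Finally, $\sigma$ contains at least $r$ opening walls and at least $r$ closing walls. Hence $r\le f$, with equality only if $\sigma$ contains every wall. ∎

**Lemma 5.10.** *Fix $p$. Let $\sigma$ be a skeleton that contains every wall and exactly $j$ segments of $E$. There is $c_\sigma\in\mathbb F_p$, independent of both $k$ and $\ell$, such that*
$$\mathsf{count}(\sigma)\equiv c_\sigma\;w(p-1)^{|E|}\,\tau(k)^f\rho(\ell)^j.$$
*If $j=|S|/2$, then this holds with $c_\sigma=1$.*

*Proof.* Call a piece *internal* if it lies between the two walls of one gate. Such pieces exist only for $\lambda=0$.

Consecutive gates have different units, and only one cluster of $E$ lies between them. So Lemma 5.7 applies to every non-internal piece. If one of these pieces has a stem, take $c_\sigma=0$. Otherwise, their groups contribute the following factors:

- $w(p-1)$ for each unsplit cluster of $E$;
- $w(\ell)w(p-1-\ell)\equiv w(p-1)\rho(\ell)$ for each split cluster of $E$;
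- $w(k)w(p-k)$ for each gate if $\lambda=1$, and $w(k)w(p-1)$ for each gate if $\lambda=0$.

For $\lambda=0$, consider the two groups inside a gate. If a base edge separates them, their pieces have weight zero modulo $p$, by Lemma 5.7. Otherwise, they form one piece of weight $c\,w(p+1-k)$, by the table above. This piece contains no cluster of $E$, so $c$ is also independent of $\ell$. The formula follows.

Now let $j=|S|/2$. The marked segments in $\sigma$ then cover $R$, so there are no stems, free points or other base edges. Each internal piece consists of $m=(p+1-k)q$ points in convex position, without stems. Its weight is the number of their non-crossing perfect matchings, which is
$$A_{m,0}(0,0)=T(m,0)-T(m,2)\equiv w(p+1-k).$$
Hence $c_\sigma=1$. ∎

The skeletons with every wall and $|S|/2$ segments of $E$ are exactly the solutions of $E$ with the walls added. No skeleton has more than $|S|/2$ segments of $E$. Thus Lemmas 5.5, 5.9 and 5.10 yield the following.

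**Corollary 5.11.** *For every prime $p>10N$, there are polynomials $F_\ell$ (for $\ell\in K$) and $\Phi$ over $\mathbb F_p$ such that:*

1. *$\deg F_\ell\le f$, and $Z_\lambda(P(p,k,\ell))\equiv F_\ell(\tau(k))$ for all $k\in K$;*
2. *the coefficient of $X^f$ in $F_\ell(X)$ is $w(p-1)^{|E|}\,\Phi(\rho(\ell))$;*
3. *$\deg\Phi\le|S|/2$, and the coefficient of $Y^{|S|/2}$ in $\Phi(Y)$ is the number of solutions of $E$ modulo $p$.*

### 5.4 Procedure $\mathsf{lift}$ and Proof of Theorems 1 and 2

Call a prime $p>10N$ *suitable* if $\tau$ and $\rho$, taken modulo $p$, are both injective on $K$.

**Lemma 5.12.** *In polynomial time, one can find $|E|+1$ suitable primes of magnitude $N^{O(1)}$.*

*Proof.* By Lemma 3.3,
$$\rho(\ell)\equiv\frac{w(\ell)^2}{D^{\ell}},\qquad \tau(k)\equiv\pm\frac{w(k)w(k-1)}{D^{k-1}}\ \ (\lambda=1),\qquad \tau(k)\equiv\frac{w(k)w(k-2)}{D^{k-2}}\ \ (\lambda=0),$$
where the sign depends only on $p$. The three fractions are rational numbers that do not depend on $p$. We claim that each is injective on $K$.

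If $\lambda=1$, then $D^2=9$, and $w(m+2)=3w(m)+4T(m,1)+2T(m,2)>3w(m)$ for $m\ge1$. So the absolute values strictly increase along $K$. If $\lambda=0$, then $D^2=16$, and $0<w(m+2)<4w(m)$ for even $m\ge0$. So they strictly decrease.

For the two relevant fractions, multiply the numerators of all differences between their values at distinct members of $K$. The product is a nonzero integer with $N^{O(1)}$ bits, so it has $N^{O(1)}$ prime divisors. Every other prime above $10N$ is suitable. By Chebyshev's bound, testing the primes in increasing order finds enough of them below $N^{O(1)}$. ∎

**Definition 5.13 (Procedure $\mathsf{lift}$).** The procedure receives $Z_\lambda(P(p,k,\ell))$ for all $k,\ell\in K$ and all primes $p$ from Lemma 5.12.

1. For each $p$, working in $\mathbb F_p$:
   - (a) For each $\ell\in K$, interpolate the polynomial of degree at most $N$ through the points $\big(\tau(k),Z_\lambda(P(p,k,\ell))\big)$, $k\in K$. Let $y_\ell$ be its coefficient of $X^f$.
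   - (b) Interpolate the polynomial of degree at most $N$ through the points $\big(\rho(\ell),\,w(p-1)^{|E|}y_\ell\big)$, $\ell\in K$. Let $r_p$ be its coefficient of $Y^{|S|/2}$.
2. Return the least nonnegative integer that is congruent to $r_p$ modulo $p$ for all these primes.

**Lemma 5.14.** *Procedure $\mathsf{lift}$ runs in polynomial time and returns the number of solutions of $E$.*

*Proof.* The primes have polynomial magnitude, so all steps take polynomial time. Each interpolation uses $N+1$ distinct nodes, while $f\le N$ and $|S|/2\le N$. By Corollary 5.11 and $w(p-1)^2\equiv1$, step 1(a) recovers $F_\ell$ and step 1(b) recovers $\Phi$. So $r_p$ is the number of solutions modulo $p$. This number is at most $2^{|E|}$, which is smaller than the product of the primes. ∎

*Proof of Theorems 1 and 2.* Both $Z_0$ and $Z_1$ are in #P, since we can check in polynomial time whether a set of pairs is a non-crossing (perfect) matching.

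For hardness, take an instance of #Stabbed Matching. Procedure $\mathsf{reduce}$ constructs the polynomially many sets $P(p,k,\ell)$ in polynomial time, and they are in general position by Lemma 5.3. By Lemma 5.14, procedure $\mathsf{lift}$ computes the answer from their values of $Z_\lambda$. Hence, by Lemma 4.4, $Z_\lambda$ is #P-hard. The case $\lambda=0$ is Theorem 1, and the case $\lambda=1$ is Theorem 2. ∎
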